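\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\disk{\mathbb{D}}
\def\Ac{\mathcal{A}} \def\Pc{\mathcal{P}} \def\Rc{\mathcal{R}}
\def\Wc{\mathcal{W}} \def\Yc{\mathcal{Y}} \def\lc{\mathcal{LC}}
\def\al{\alpha} \def\be{\beta} \def\ga{\gamma} \def\ta{\theta}
\def\la{\lambda} \def\La{\Lambda} \def\si{\sigma} \def\vp{\varphi}
\def\ol{\overline} \def\sm{\setminus}
\def\le{\leqslant} \def\ge{\geqslant}
\def\bd{\mathrm{Bd}} \def\cu{\mathrm{CU}} \def\phd{\mathrm{PHD}}
\def\ope{\ol{\phd}^e_3}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

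\begin{document}
\title{The Main Cubioid without laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blokh, Oversteegen, Ptacek and
Timorin that compares the Main Cubioid with the extended closure of the
cubic Principal Hyperbolic Domain. The proof needs neither laminations
nor local connectivity.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a complex polynomial of degree $d\ge 2$, with Julia set $J(f)$
and filled Julia set $K(f)$. Its affine conjugacy class, or simply its
\emph{class}, is written $[f]$. The \emph{Principal Hyperbolic Domain}
$\phd_d$ is formed by the classes $[f]$ such that the immediate basin of
some attracting fixed point contains all critical points of $f$. In this
case $J(f)$ is a Jordan curve, and all other periodic points are repelling.

Blokh, Oversteegen, Ptacek and Timorin \cite{BOPT14} proposed the following
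dynamical description of $\ol\phd_3$. Here a \emph{cutpoint} is a point
whose removal disconnects $J(f)$.

\begin{dfn}[Main Cubioid]\label{d:cu}
The class of a cubic polynomial $f$ lies in the \emph{Main Cubioid} $\cu$
if $J(f)$ is connected and
\begin{enumerate}
\item some fixed point of $f$ is non-repelling;
\item no repelling periodic point of $f$ is a cutpoint;
\item with the possible exception of one fixed point, every non-repelling
periodic point of $f$ has multiplier $1$.
\end{enumerate}
\end{dfn}

\begin{thmA}
If $[f]\in\ol\phd_d$, then $f$ has properties $(1)$--$(3)$. In particular,
$\ol\phd_3\subset\cu$.
\end{thmA}

For the converse, the set $\ol\phd_3$ is enlarged slice by slice. A cubic
polynomial with a marked fixed point is conjugate to
$$
f_{\la,b}(z)=\la z+bz^2+z^3,
$$
with the marked point at $0$. When $\la$ is fixed, we write $f_b$ for
$f_{\la,b}$. A \emph{holomorphic motion} of a set $X\subset\C$ over a disk
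$D$ centered at $c$ is a family of injections $h_b:X\to\C$, $b\in D$, such
that $h_c$ is the identity and $h_b(x)$ is holomorphic in $b$ for each $x$.
If $f_c(X)\subset X$ and $f_b\circ h_b=h_b\circ f_c$ on $X$, the motion is
\emph{equivariant}. A parameter $c$ is \emph{stable} if $J(f_c)$ has an
equivariant holomorphic motion over some disk centered at $c$. Components
of the open set of stable parameters are called \emph{$\la$-stable domains}.

\begin{dfn}[Extended closure]\label{d:ext}
Put $\Pc_\la=\{b\,|\,[f_{\la,b}]\in\ol\phd_3\}$. The set $\ope$ is obtained
by adding to $\ol\phd_3$ all classes $[f_{\la,b}]$ such that $|\la|\le 1$
and $b$ lies in a $\la$-stable domain with boundary in $\Pc_\la$.
\end{dfn}

Write $\lc$ for the set of classes $[f]$ with $J(f)$ locally connected.

\begin{thmB}
The inclusions $\ope\subset\cu$ and $\cu\subset\ope$ both hold. In
particular, $\lc\cap\cu=\lc\cap\ope$.
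\end{thmB}

The first inclusion and the last equality make up the main theorem of
\cite{BOPT14}, also called Theorem B there. In that paper, Theorem A is
derived from the Yoccoz inequality, and the first inclusion from a
perturbation analysis of parabolic petals. The last equality rests on
locally connected models of Julia sets \cite{BCO11}, on a theorem about
the laminations of polynomials in $\cu$ \cite[Theorem C]{BOPT14}, on the
classification of these laminations \cite{BOPT16b}, and on a
renormalization theorem \cite{BOPT16a}.

Later work offers a shorter route. Levin \cite{Lev20} described the rays
accumulating on a polynomial-like Julia set. Recently, Cao, Gao and Zeng
\cite{CGZ26} used external circle maps to decompose $K(f)$ into limbs, and
deduced a criterion for the absence of a renormalization at a
non-repelling fixed point. Their Theorem 1.2 can replace the laminations.
Combined with \cite{BOPT16a} and the first inclusion, it also removes the
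assumption of local connectivity. Thus we claim novelty only for the
proofs.

We use none of the results just listed, and quote only classical theorems.
Theorem A is proved by a rescaling. The first inclusion comes from the
Poisson formula, applied to landing points of rays as functions of $b$.
The renormalization theorem is reproved with the help of Harnack's
inequality. Finally, the laminations and the limb decomposition give way
to a count: for some $n$, at least $2^n$ rays fixed by $f^{\circ n}$ land
in the quadratic-like Julia set, which contains fewer than $2^n$ repelling
fixed points of $f^{\circ n}$.

Several ideas are borrowed. Following backward orbits in the immediate
basins of nearby polynomials is the strategy of \cite{BOPT16a}, which
builds on \cite{BH,Zak99}. Short ray segments are used to keep rays near
an invariant continuum in \cite[Lemma 2.7]{CGZ26}. Angular widths of
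sectors come from \cite{GM}. The fullness of the slices of $\cu$
(cf.\ Proposition~\ref{p:max}) is a result of \cite{BOT22}, where it is
obtained from a study of parameter wakes. We do not reprove
\cite[Theorem C]{BOPT14}, and we do not settle the conjecture
$\cu=\ol\phd_3$ of \cite{BOPT14}.

\medskip

{\footnotesize \emph{Notation:} $\bd(A)$ and $\ol A$ are the boundary and
the closure of $A$; $f^{\circ n}$ is the $n$-th iterate of $f$; $D(c,r)$ is
the open disk with center $c$ and radius $r$, and $\disk=D(0,1)$. The
\emph{hull} of a bounded plane set is its union with all bounded components
of its complement. A compact set equal to its hull is \emph{full}.}

\section{Proof of Theorem A}

\subsection{Dynamic rays}
Let $f$ be monic of degree $d$, with connected Julia set. Let
$\psi_f:\C\sm\ol\disk\to\C\sm K(f)$ be the conformal isomorphism tangent to
the identity at infinity. For $t>0$ and $\ta\in\R/\Z$, put
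$\ga_f(t,\ta)=\psi_f(e^{t+2\pi i\ta})$; then
$f(\ga_f(t,\ta))=\ga_f(dt,d\ta)$. The curve $t\mapsto\ga_f(t,\ta)$ is the
\emph{ray} of argument $\ta$. We call it an \emph{$n$-ray} if $d^n\ta=\ta$.
There are $d^n-1$ such rays. The following facts are classical; see
\cite{DH} for (R1), \cite[\S\S16, 18]{Mil06} for (R2) and (R3),
\cite[Chapter 6]{McM94} for (R4), and \cite[Lemma B.1]{GM} for (R5).

\begin{itemize}
\item[(R1)] The point $\ga_f(t,\ta)$ depends continuously on $(f,t,\ta)$.
It is holomorphic in $f$ along holomorphic families of monic polynomials
with connected Julia sets.
\item[(R2)] Every $n$-ray lands at a fixed point $x$ of $f^{\circ n}$.
Either $x$ is repelling, or $(f^{\circ n})'(x)=1$.
\item[(R3)] The rays landing at a repelling or parabolic fixed point $x$ of
$f^{\circ n}$ are periodic and form a finite non-empty set. If
$(f^{\circ n})'(x)$ is a primitive $q$-th root of unity, then they have
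period $q$ under $f^{\circ n}$.
\item[(R4)] Such a point $x$ is a cutpoint if and only if more than one ray
lands at it.
\item[(R5)] If a periodic ray of $f$ lands at a repelling point $x$, then,
for all $g$ close to $f$, the ray of $g$ with the same argument lands at
the analytic continuation of $x$.
\end{itemize}

We will often use the following consequence of (R3) and (R4).

\begin{itemize}
\item[(R6)] Suppose that $f$ has no repelling periodic cutpoints and
$f^{\circ n}(x)=x$. If $x$ is repelling or has multiplier $1$, then an
$n$-ray lands at $x$. In the repelling case, no other ray lands at $x$.
\end{itemize}

\subsection{Limits of polynomials from $\phd_d$}
The rescaling below is a qualitative substitute for the
Pommerenke--Levin--Yoccoz inequality \cite{Hub93}, in the spirit of the
Snail Lemma.

\begin{proof}[Proof of Theorem A]
We may assume that $f$ is a limit of monic polynomials $g_k$ with
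$[g_k]\in\phd_d$, whose attracting fixed points $a_k$ converge to a point
$a$. Then $J(f)$ is connected, and $a$ is a non-repelling fixed point of
$f$. A Jordan curve has no cutpoints, so (R3)--(R5) give property (2).

Let $x\ne a$ be a non-repelling point of $f$ of period $n$ and multiplier
$\mu$. It is a limit of fixed points $x_k$ of $g_k^{\circ n}$, and
$\mu_k=(g_k^{\circ n})'(x_k)$ tends to $\mu$. For large $k$, we have
$x_k\ne a_k$, so $x_k$ is repelling. Hence $|\mu|=1$. By (R6), an $n$-ray
of $g_k$, of argument $\ta_k$ say, lands at $x_k$. The function
$$
u_k(w)=\psi_{g_k}(e^{w+2\pi i\ta_k})-x_k
$$
is univalent and has no zeros in the half-strip $\mathrm{Re}\,w>0$,
$|\mathrm{Im}\,w|<\pi$. Moreover, $u_k(d^nt)/u_k(t)\to\mu_k$ as
$t\searrow 0$. Choose $t_k\in(0,1/k)$ so that this ratio is within $1/k$ of
$\mu_k$ for $0<t\le t_k$.

The functions $u_k(t_kw)/u_k(t_k)$ are univalent on domains exhausting the
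right half-plane, omit $0$, and fix $1$. By Koebe's theorems, a subsequence
converges to a function $\vp$ that is univalent or constant. We have
$\vp(1)=1$ and $\vp(d^nt)=\mu\vp(t)$ for $0<t\le 1$. Since $|\mu|=1$, a
subsequence of the values $\vp(d^{-nj})=\mu^{-j}$ tends to $\vp(1)$, while
$d^{-nj}\to 0$. Thus $\vp$ is not univalent. It is therefore constant, and
$\mu=1$.
\end{proof}

\section{Proof of the first part of Theorem B}

From now on, $|\la|\le 1$. Since $J(f_b)$ is disconnected for large $b$,
the set $\Pc_\la$ is compact. Let $\Wc_\la$ be the unbounded component of
$\C\sm\Pc_\la$.

\subsection{A maximum principle}
Let $\La\subset\C$ be a bounded domain. Consider the functions that are
continuous on $\ol\La$ and holomorphic in $\La$. Let $\Ac$ be the algebra
of pointwise limits on $\ol\La$ of uniformly bounded sequences of such
functions. By Vitali's theorem, its elements are holomorphic in $\La$.

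\begin{lem}\label{l:poisson}
Let $u$, $v\in\Ac$. Suppose that $u$ vanishes on a non-empty open subset of
$\La$, and that $v$ vanishes at every zero of $u$ in $\bd(\La)$. Then $v=0$
in $\La$.
\end{lem}

\begin{proof}
Let $p:\disk\to\La$ be a universal covering. By Fatou's theorem, it has
radial limits $p^*$ almost everywhere. They lie in $\bd(\La)$, since $p$ is
a covering. A bounded holomorphic function in $\disk$ is the Poisson
integral of its radial limits \cite[Chapter 11]{Rud87}. By dominated
convergence, $w\circ p$ is the Poisson integral of $w\circ p^*$ for every
$w\in\Ac$. Hence $w=0$ in $\La$ if and only if $w\circ p^*=0$ almost
everywhere. Apply this first to $u$ and then to $v$.
\end{proof}

\begin{prop}\label{p:max}
If $[f_b]\in\cu$ for all $b\in\bd(\La)$, then $[f_b]\in\cu$ for all
$b\in\La$.
\end{prop}

\begin{proof}
The sum and the product of the $f_b^{\circ n}$-images of the two critical
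points are polynomials in $b$. They are bounded independently of $n$ on
$\bd(\La)$, hence on $\La$. Thus $J(f_b)$ is connected for all
$b\in\ol\La$. For a periodic angle $\ta$, let
$z_\ta(b)=\lim_{t\to0}\ga_{f_b}(t,\ta)$. By (R1) and (R2), we have
$z_\ta\in\Ac$. Property (1) holds because $|\la|\le1$.

\medskip
\noindent\textbf{Property (2).}
Suppose that two $n$-rays, of arguments $\al\ne\be$, land at the same
repelling point for some $c\in\La$. Put
$$
u=z_\al-z_\be,\qquad v(b)=(f_b^{\circ n})'(z_\al(b))-1.
$$
By (R5), the function $u$ vanishes near $c$. If $b\in\bd(\La)$ and
$u(b)=0$, then $z_\al(b)$ is a cutpoint. It is thus not repelling, and
$v(b)=0$ by (R2). Lemma~\ref{l:poisson} gives $v(c)=0$, although
$z_\al(c)$ is repelling.

\medskip
\noindent\textbf{Property (3).}
Put $a(b)=0$ if $\la\ne1$. If $\la=1$, the fixed points of $f_b$ are $0$
and $-b$, and we put $a(b)=-b$. In both cases, for $b\in\bd(\La)$, every
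periodic point other than $a(b)$ is repelling or has multiplier $1$. By
(R6), the monic polynomial $f_b^{\circ n}(z)-z$ then divides
$$
\Bigl((z-a(b))\prod_{3^n\ta=\ta}(z-z_\ta(b))\Bigr)^{3^n}.
$$
The coefficients of the remainder in this division, as functions of
$b\in\ol\La$, belong to $\Ac$. By Lemma~\ref{l:poisson} with $u=0$, they
vanish in $\La$. So, for $b\in\La$, every point of period $n$ other than
the fixed point $a(b)$ is the landing point of an $n$-ray. By (R2), it is
repelling or has multiplier $1$.
\end{proof}

\subsection{The inclusion $\ope\subset\cu$}
Theorem A and Proposition~\ref{p:max} show that
\begin{equation}\label{e:hull}
[f_b]\in\cu\quad\text{for all }b\notin\Wc_\la.
\end{equation}
Let $\La$ be a $\la$-stable domain with $\bd(\La)\subset\Pc_\la$. It is
enough to show that $\La$ misses $\Wc_\la$. Otherwise $\La$ contains
$\Wc_\la$, so the sets $J(f_b)$, $b\in\Wc_\la$, are all homeomorphic, and
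hence all disconnected. This is ruled out by an example.

Let $x$ be a root of $x^3+3x^2-5x+2=\la x(x-1)$; clearly, $x\ne0,1$. Put
$$
s=\frac{x^2+x-1}{x^2(x-1)},\qquad g(z)=sz^3-(s+1)z^2+1.
$$
Then $g(x)=x$ and $g'(x)=\la$. Also $s\ne0$, since both fixed points of
$1-z^2$ are repelling. So $g$ is conjugate to some $f_b$. It has the
super-attracting cycle $\{0,1\}$, whence $b\in\Wc_\la$ by \eqref{e:hull}.
If the second critical point escaped, then $g$ would be hyperbolic with
$\{0,1\}$ as its only non-repelling cycle in $\C$. As $x$ is non-repelling,
$J(g)$ is connected. \qed

\section{Quadratic-like restrictions}

A \emph{quadratic-like map} is a proper holomorphic map $f:U\to V$ of
degree two between bounded simply connected domains with $\ol U\subset V$.
Put $U_n=(f|_U)^{-n}(V)$, $K^*=\bigcap_n U_n$ and $J^*=\bd(K^*)$. By the
Straightening Theorem \cite{DH85}, the map $f$ is quasiconformally
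conjugate near $K^*$ to a quadratic polynomial near its filled Julia set.
Small perturbations of $f$ are quadratic-like on slightly smaller domains.

Let $\Rc_\la$ be the set of all $b$ such that $f=f_b$ has a quadratic-like
restriction with $0\in U$. The corresponding quadratic polynomial has a
non-repelling fixed point, hence a connected Julia set and no other
non-repelling cycles. This gives the following properties.

\begin{itemize}
\item[(Q1)] The set $K^*$ is a full continuum. Its boundary $J^*$ is a
perfect subset of $J(f)$, in which repelling periodic points are dense.
\item[(Q2)] The map $f^{\circ n}$ has $2^n$ fixed points in $K^*$, counted
with multiplicities. All of them except $0$ are repelling.
\end{itemize}
Note also that $K'=f^{-1}(K^*)\sm K^*=f^{-1}(K^*)\sm U$ is compact.

In the next two lemmas, $c\in\Rc_\la$, the sets just introduced refer to
$f_c$, and $X=f_c^{-1}(J^*)$. Thus $J^*\subset X\subset J(f_c)$.

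\subsection{A holomorphic motion}

\begin{lem}\label{l:motion}
If the closure of $D=D(c,r)$ misses $\Pc_\la$, then $X$ has an equivariant
holomorphic motion over $D$.
\end{lem}

\begin{proof}
Choose $\la_k\to\la$ with $0<|\la_k|<1$. Fix a large $k$, and put
$g_b=f_{\la_k,b}$. Then $[g_b]\notin\phd_3$ for all $b\in D$. So the
immediate basin $A_b$ of $0$ contains just one critical point of $g_b$,
which is simple, and the other component of $g_b^{-1}(A_b)$ contains none.
Since $\la_k\ne0$, this critical point is never mapped to $0$
\cite[Lemma 8.5]{Mil06}. Therefore,
$$
Y_n(b)=\{z\,|\,g_b(z)\in A_b,\ g_b^{\circ(n+1)}(z)=0\}
$$
consists of exactly $3\cdot2^n$ simple roots of $g_b^{\circ(n+1)}$. The
condition $g_b(z)\in A_b$ is open in $(b,z)$. Hence these roots form an
unbranched covering of $D$ and are given by holomorphic functions on $D$.
We have $g_b(Y_n(b))\subset Y_n(b)\subset Y_{n+1}(b)$. Taking all $n$
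together, we get a family $\Yc_k$ of holomorphic functions with disjoint
graphs, invariant under $y(b)\mapsto g_b(y(b))$.

These functions take values in filled Julia sets, so they have a bound
independent of $k$. Holomorphic functions on $D$ with this bound form a
compact metrizable space. Passing to a subsequence, assume that the
closures of $\Yc_k$ converge to a family $\Yc$ in the Hausdorff metric.
This family is invariant under $y(b)\mapsto f_b(y(b))$. By Hurwitz's
theorem, its distinct members have disjoint graphs. Thus $\Yc$ is an
equivariant holomorphic motion of the compact set
$Y=\{y(c)\,|\,y\in\Yc\}$.

It remains to check that $X\subset Y$. Let $x\in J^*$ be a repelling
periodic point. For large $k$, the map $g_c=f_{\la_k,c}$ has a
quadratic-like restriction with the attracting fixed point $0$, and its
Julia set contains the continuation of $x$. By straightening, the interior
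of its filled Julia set is connected and lies in $A_c$, and the iterated
preimages of $0$ in this interior accumulate on the whole boundary. Letting
$k\to\infty$, we obtain $f_c^{-1}(x)\subset Y$. Such points $x$ are dense
in $J^*$, so $X\subset Y$.
\end{proof}

\subsection{Persistence of quadratic-like restrictions}
By S{\l}odkowski's theorem \cite{Slo91}, a holomorphic motion over a disk
$D$ extends to a holomorphic motion $h_b$ of $\C$. By the $\la$-lemma
\cite{MSS}, the map $(b,z)\mapsto(b,h_b(z))$ is then a homeomorphism of
$D\times\C$. The extension need not be equivariant.

\begin{lem}\label{l:persist}
There is an absolute constant $\rho\in(0,\frac12)$ with the following
property. If $X$ has an equivariant holomorphic motion over $D(c,r)$, then
$D(c,\rho r)\subset\Rc_\la$.
\end{lem}

\begin{proof}
Extend the motion to $\C$, and put $F_b=h_b^{-1}\circ f_b\circ h_b$. Then
$F_b=f_c$ on $X$. If $x\in J^*$ is not a critical value of $f_c$, then its
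three $f_c$-preimages are all of its $F_b$-preimages. Such points are dense
in $J^*$, so $F_b^{-1}(J^*)=X$. Taking hulls of compact sets commutes with
homeomorphisms of $\C$ and with polynomial preimages. Hence
\begin{equation}\label{e:preim}
F_b^{-1}(K^*)=f_c^{-1}(K^*)=K^*\sqcup K'.
\end{equation}

\emph{Step 1: points near $K^*$ are repelled.}
Let $G$ be the Green function of the continuum $K^*$ with pole at infinity.
It is continuous on $\C$, zero on $K^*$, and positive and harmonic
elsewhere. Fix $n$ so large that $4G\le\min_{\bd(V)}G$ on $\ol U_n$. The
maximum principle in $U_n\sm K^*$ gives $G\circ f_c^{\circ n}\ge4G$ on
$U_n$. By \eqref{e:preim}, there is an open neighborhood $N\subset U_n$ of
$K^*$ such that
$$
0<\dist(F_b^{\circ n}(z),K^*)<\tfrac12\diam K^*
\quad\text{if }z\in N\sm K^*,\ |b-c|\le r/2.
$$

Take $z\in N\sm K^*$ and $b_0\in D(c,\rho r)$. Put $w=f_c^{\circ n}(z)$ and
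$w'=F_{b_0}^{\circ n}(z)$. Since $K^*$ is connected, it contains points
$x$, $y$ with $|w-x|=|y-x|=\dist(w,K^*)$. The functions
$$
\vp_1(b)=\frac{f_b^{\circ n}(h_b(z))-h_b(x)}{h_b(y)-h_b(x)},\qquad
\vp_2(b)=\frac{h_b(w')-h_b(x)}{h_b(y)-h_b(x)}
$$
are holomorphic in $D(c,r/2)$, omit $0$ and $1$, and agree at $b_0$.
Moreover, $|\vp_1(c)|=1$. By Montel's theorem, holomorphic maps
$\disk\to\C\sm\{0,1\}$ are equicontinuous at $0$ in the spherical metric.
So, if $\rho$ is a small enough absolute constant, then
$|\vp_1(c)-\vp_2(c)|\le\frac13$. This means that
$|w-w'|\le\frac13\dist(w,K^*)$. Harnack's inequality now gives
$G(w')\ge\frac12G(w)\ge2G(z)$. We have shown that
\begin{equation}\label{e:repel}
G\circ F_b^{\circ n}\ge2G\ \text{ on }N,\quad\text{for all }
b\in D(c,\rho r).
\end{equation}

In particular, the fixed point $h_b^{-1}(0)$ of $F_b$ is never in
$N\sm K^*$. It moves continuously and lies in $K^*$ for $b=c$. Hence $0$
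belongs to $K_b=h_b(K^*)$ for all $b\in D(c,\rho r)$.

\emph{Step 2: construction of the domains.}
Fix $b\in D(c,\rho r)$. The function
$$
L=\sum_{j=0}^{n-1}G\circ h_b^{-1}\circ f_b^{\circ j}
$$
is continuous, non-negative, and vanishes exactly on $K_b$. By
\eqref{e:repel}, we have $L\circ f_b>L$ on $h_b(N)\sm K_b$. For small
$\delta>0$, let $V'$ be the hull of the component of $\{L<\delta\}$
containing $K_b$. Let $U'$ be the component of $f_b^{-1}(V')$ containing
$K_b$. Both are simply connected domains, and $f_b:U'\to V'$ is proper.
As $\delta\to0$, the domain $V'$ shrinks to $K_b$ because $K_b$ is full.
By \eqref{e:preim}, so does $U'$. Fix $\delta$ such that
$\ol{U'}\subset h_b(N)$.

We have $L=\delta$ on $\bd(V')$, and $L<L\circ f_b=\delta$ on $\bd(U')$.
The two boundaries are thus disjoint continua, so one of the domains is
compactly contained in the other. If $\ol{V'}\subset U'$, then the iterates
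of $f_b$ contract $U'$ to a point by the Schwarz lemma. This is impossible,
as $f_b$ maps $h_b(J^*)$ onto itself. Hence $\ol{U'}\subset V'$. All but
finitely many points of $h_b(J^*)$ have three distinct preimages, two in
$K_b\subset U'$ and one in $h_b(K')$, which misses $U'$. So
$f_b:U'\to V'$ is quadratic-like.
\end{proof}

The last claim of the following theorem is due to
\cite[Theorem C]{BOPT16a}.

\begin{thm}\label{t:ren}
Let $\Omega$ be a component of $\C\sm\Pc_\la$ or a $\la$-stable domain. If
$\Omega$ meets $\Rc_\la$, then $\Omega\subset\Rc_\la$. In particular,
$\Wc_\la\subset\Rc_\la$.
\end{thm}

\begin{proof}
For each $b\in\Omega$, there is $r>0$ such that Lemma~\ref{l:persist}
applies to $D(c,r)$ for every $c\in\Rc_\la\cap D(b,r)$. In the first case,
the motion is supplied by Lemma~\ref{l:motion}. In the second case, we
restrict the motion of the Julia set to $X$. Hence $\Rc_\la\cap\Omega$ is
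open and closed in $\Omega$. Finally, the substitution $w=bz$ turns $f_b$
into $\la w+w^2+w^3/b^2$. For large $b$, this is a small perturbation of
$\la w+w^2$, so $b\in\Rc_\la$.
\end{proof}

\section{Proof of the second part of Theorem B}

In the first two subsections, we assume that $b\in\Rc_\la$ and that $f=f_b$
has a connected Julia set. We write $\ga$ for $\ga_f$ and $\si$ for the
map $\ta\mapsto3\ta$ of $\R/\Z$.

\subsection{Counting periodic rays}
A quadratic polynomial has $2^n-1$ rays fixed by its $n$-th iterate. For
some $n$, the set $K^*$ receives more.

\begin{lem}\label{l:count}
There is $n\ge1$ such that the number of $n$-rays landing in $K^*$ is at
least $2^n$.
\end{lem}

\begin{proof}
The set $J(f)$ meets both $K^*$ and $K'$. Replacing $U$, $V$ with
$U_{j+1}$, $U_j$ for a large $j$, we may assume that $U=V\cap f^{-1}(V)$
and $J(f)\not\subset\ol V$. Koebe's theorem gives
$(|w|-1)|\psi_f'(w)|\le4\dist(\psi_f(w),K(f))$, and the right-hand side
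tends to $0$ uniformly as $|w|\to1$. Integrating along radii
(cf.\ \cite[Proposition 2.4]{BL14}), we see that, if $t$ is small, then
\begin{equation}\label{e:short}
|\ga(s,\ta)-\ga(s/3,\ta)|<\dist(\ol U,\C\sm V)
\quad\text{for all }\ta\text{ and }0<s\le t.
\end{equation}
Consider the open sets
$$
O=\{\ta\,|\,\ga(t,\ta)\in V\},\qquad O'=\{\ta\,|\,\ga(t/3,\ta)\in U\}.
$$
Then $\si:O'\to O$ is a two-fold covering, and $\ol{O'}\subset O$ by
\eqref{e:short}. Both $V$ and $\C\sm\ol V$ meet $J(f)$. Thus, for small
$t$, the set $O$ is neither empty nor the whole circle, and its components
are arcs.

Only finitely many of these arcs meet $\ol{O'}$. Take them as the vertices
of a directed graph. On each vertex $I$, there are two branches of
$\si^{-1}$ with values in $O'$. Each of them maps $I$ into a compact part
of some vertex $I'$; regard it as an edge from $I$ to $I'$. All row sums of
the adjacency matrix $M$ equal $2$, so $2$ is an eigenvalue of $M$. By
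Dirichlet's theorem on simultaneous approximation, there is $n\ge1$ such
that the $n$-th powers of all eigenvalues have non-negative real parts.
Then $\tr M^n\ge2^n$. In other words, there are at least $2^n$ closed paths
of length $n$ with a marked initial vertex.

The composition of the branches along such a path contracts the initial arc
into a compact part of itself. It therefore has a fixed point. This angle
is fixed by $\si^{\circ n}$, and its orbit $\Theta$ lies in $O'$. The angle
determines the path, so we obtain at least $2^n$ distinct $n$-rays.

To see that they land in $K^*$, suppose that $s\le t$ and
$\ga(s,\ta)\in U$ for all $\ta\in\Theta$; this is true for $s=t/3$. Then
$\ga(s/3,\ta)$ lies in $V$ by \eqref{e:short}, and so does its image
$\ga(s,3\ta)$. Hence $\ga(s/3,\ta)\in U$ for all $\ta\in\Theta$. By
induction, the landing points of these rays lie in $\ol U\subset V$. They
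form a cycle, which therefore lies in $U$, and so in $K^*$.
\end{proof}

\subsection{Periodic points of renormalizable polynomials}
The next statement can also be extracted from \cite[Theorem 1.2]{CGZ26}.

\begin{prop}\label{p:cut}
The polynomial $f$ has a repelling periodic cutpoint, or a non-repelling
periodic point other than $0$ whose multiplier is not $1$.
\end{prop}

\begin{proof}
Assume that it has neither. Then (R6) applies to all periodic points except
$0$. Take $n$ from Lemma~\ref{l:count}, and let $m\ge1$ be the multiplicity
of $0$ as a fixed point of $f^{\circ n}$. By (Q2), the other $2^n-m$ fixed
points of $f^{\circ n}$ in $K^*$ receive one ray each. So at least $m$ of
the $n$-rays land at $0$. By (R2), this is already a contradiction unless
$\la^n=1$.

Let $q$ be the order of the root of unity $\la$. The rays landing at $0$
have period $q$. The multiplicity of $0$ as a fixed point of $f^{\circ q}$
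is also $m$, and $m>q$ \cite[\S10]{Mil06}. Hence at least
$m+(2^q-m)=2^q$ of the $q$-rays land in $K^*$, and fewer than $3^q-2^q$
land outside $K^*$. However, $f^{\circ q}$ has $3^q-2^q$ fixed points
outside $K^*$, counted with multiplicities, and each of them receives a
$q$-ray. So one of them is multiple, and thus parabolic. The immediate
basins of a parabolic cycle contain a critical value. Therefore, one
critical value $v_1$ of $f$ lies in a basin of $0$. The other, $v_2$, lies
in an immediate basin $B$ of a parabolic point $y\ne0$ with
$f^{\circ q}(y)=y$.

The rays landing at $0$ divide the plane into more than $q$ open sectors.
If a sector $S$ corresponds to the arc $(\al,\be)$ of arguments, let $|S|$
be the length of this arc. Near $0$, the map $f$ sends $S$ to the sector
$S'$ corresponding to $(3\al,3\be)$. The permutation $S\mapsto S'$ has at
least two cycles, each of length $q$. Since $|S'|\equiv3|S|\pmod1$, every
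cycle includes a sector with $|S|\ge\frac13$. Consequently,
$|S|\le\frac23$ for all sectors.

The boundaries of the sectors contain no critical values. If $S'$ contains
none either, then the branch of $f^{-1}$ fixing $0$ extends over $\ol{S'}$
and maps it onto $\ol S$. In this case $|S'|=3|S|$. It follows that every
cycle of sectors contains a critical value. Choose a cycle
$S_1,\dots,S_q$ that avoids $v_1$, numbered so that $v_2\in S_1$ and
$S_{j+1}=S_j'$. Then $3^{q-1}|S_1|=|S_q|\le\frac23$, whence
$$
|S_1|<\frac2{3^q-1}.
$$
The arguments of the $q$-rays are the multiples of $1/(3^q-1)$, and $S_1$
is bounded by $q$-rays. So no $q$-ray lies in $S_1$. But $S_1$ contains
$B$, hence the point $y\in\bd(B)\sm\{0\}$, hence a $q$-ray landing at $y$.
This is a contradiction.
\end{proof}

\subsection{The inclusion $\cu\subset\ope$}
Let $[f]\in\cu$. By Definition~\ref{d:cu}, we may assume that
$f=f_{\la,b}$, where $|\la|\le1$ and all non-repelling periodic points
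other than $0$ have multiplier $1$. Proposition~\ref{p:cut} gives
$b\notin\Rc_\la$, so $b\notin\Wc_\la$ by Theorem~\ref{t:ren}. If
$b\in\Pc_\la$, there is nothing more to prove.

Otherwise $b$ lies in the open set $\C\sm(\Pc_\la\cup\Wc_\la)$. By
\eqref{e:hull}, both critical orbits are bounded throughout this set. They
thus form normal families, which implies that all parameters in this set
are stable (\cite{MSS}; see \cite[Theorem 4.2]{McM94}). Let $\La$ be the
$\la$-stable domain containing $b$. Its boundary consists of unstable
parameters, so it lies in $\Pc_\la\cup\Wc_\la$. Since $b\notin\Rc_\la$,
Theorem~\ref{t:ren} shows that $\La$ misses $\Rc_\la$. Hence $\ol\La$
misses the open set $\Wc_\la\subset\Rc_\la$. We conclude that
$\bd(\La)\subset\Pc_\la$, and therefore $[f]\in\ope$. \qed

\end{document}
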